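\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bB}{\bs{B}}
\newcommand{\bC}{\bs{C}}
\newcommand{\bD}{\bs{D}}
\newcommand{\bE}{\bs{E}}
\newcommand{\bF}{\bs{F}}
\newcommand{\bH}{\bs{H}}
\newcommand{\bL}{\bs{L}}
\newcommand{\bM}{\bs{M}}
\newcommand{\bN}{\bs{N}}
\newcommand{\bP}{\bs{P}}
\newcommand{\bR}{\bs{R}}
\newcommand{\bX}{\bs{X}}
\newcommand{\bZ}{\bs{Z}}
\newcommand{\bc}{\bs{c}}
\newcommand{\be}{\bs{e}}
\newcommand{\bu}{\bs{u}}
\newcommand{\bv}{\bs{v}}
\newcommand{\bx}{\bs{x}}
\newcommand{\bz}{\bs{z}}
\newcommand{\bzero}{\bs{0}}
\newcommand{\bmu}{\bs{\mu}}
\newcommand{\bbeta}{\bs{\beta}}
\newcommand{\btheta}{\bs{\theta}}
\newcommand{\bGamma}{\bs{\Gamma}}
\newcommand{\bLambda}{\bs{\Lambda}}
\newcommand{\bSigma}{\bs{\Sigma}}
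\newcommand{\tbB}{\widetilde{\bB}}
\newcommand{\tbC}{\widetilde{\bC}}
\newcommand{\tbbeta}{\widetilde{\bbeta}}
\newcommand{\htbbeta}{\widehat{\widetilde{\bbeta}}}
\newcommand{\ha}{\widehat{a}}
\newcommand{\hb}{\widehat{b}}
\newcommand{\hp}{\widehat{p}}
\newcommand{\hq}{\widehat{q}}
\newcommand{\hs}{\widehat{s}}
\newcommand{\hgamma}{\widehat{\gamma}}
\newcommand{\hkappa}{\widehat{\kappa}}
\newcommand{\hdelta}{\widehat{\delta}}
\newcommand{\hlambda}{\widehat{\lambda}}
\newcommand{\hvarrho}{\widehat{\varrho}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ocY}{\overline{\cY}}
\newcommand{\oy}{\overline{y}}
\newcommand{\ow}{\overline{w}}
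\newcommand{\bcM}{\bs{\mathcal{M}}}
\newcommand{\bcW}{\bs{\mathcal{W}}}
\newcommand{\bcZ}{\bs{\mathcal{Z}}}
\newcommand{\tcW}{\widetilde{\mathcal{W}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vare}{\varepsilon}
\newcommand{\nt}{{\lfloor nt\rfloor}}
\newcommand{\stoch}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\distr}{\stackrel{\mathcal{D}}{\longrightarrow}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
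\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Pro}[Lem]{Proposition.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}

\begin{document}

\begin{center}
 {\bfseries\Large A short proof of the limit theorem for conditional least
  squares estimators of 2-type doubly symmetric critical\\[2mm]
  CBI processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Barczy, K\"ormendi and Pap on
conditional least squares estimators for 2-type doubly symmetric critical
irreducible continuous state and continuous time branching processes with
immigration. All cases follow from one three-dimensional martingale limit
theorem, and second moments are used in place of eighth moments.
\end{abstract}

\section{Introduction}

Conditional least squares (CLS) estimators for critical branching processes
with immigration usually have non-normal limits. Wei and Winnicki \cite{WW}
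found such limits for single-type Galton--Watson processes. Huang et al.\
\cite{HMZ} and Barczy et al.\ \cite{BKP1} did so for single-type continuous
state and continuous time branching processes with immigration (CBI processes).
With two types, a fast, stable component appears next to the critical one, and
its variance is driven by the critical one. This situation was treated by Barczy
et al.\ \cite{BIP2} for INAR(2) models, and by Isp\'any et al.\ \cite{IKP} and
K\"ormendi and Pap \cite{KP} for 2-type Galton--Watson processes. K\"ormendi
\cite{Kor} gives a systematic account of the method. For recent work on related
models, see Anne et al.\ \cite{ALYZ} and Lu and Isp\'any \cite{LI}.

Barczy, K\"ormendi and Pap \cite[Theorem 3.1]{BKP} determined the limit laws of
the CLS estimators for a 2-type doubly symmetric critical irreducible CBI
process, assuming eighth moments of the jump measures. Their proof is the only
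one we know. It distinguishes three degrees of degeneracy and proves a separate
functional limit theorem for each, using polynomial formulas for higher
conditional moments and many bounds on mixed moments of the two components.

In this note we prove all the assertions of that theorem, assuming second
moments only. Three observations shorten the argument.
\begin{itemize}
 \item Once the stable component is centred and the innovations are suitably
  scaled, the conditional variance is approximately an affine function of the
  critical component in every case. So one limit theorem covers all cases.
 \item Only the stable component and its square need to be averaged. Summation
  by parts then allows us to multiply these averages by the critical component,
  and no mixed moment has to be estimated.
 \item By the branching property, an innovation is a sum of L\'evy processes
  evaluated at the current state. This makes its scaled square uniformly
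  integrable, which is all that the remaining estimates require.
\end{itemize}

Several ingredients are borrowed. As in \cite{IKP} and \cite{BKP}, we work in
eigenvector coordinates, average the square of the stable component through its
recursion, and apply a general criterion of Isp\'any and Pap \cite{IP} for
convergence to a diffusion. The principle that a slowly varying factor does not
disturb a law of large numbers is familiar in unit root theory, see Hansen
\cite{Han}, and so is the computation of a stochastic integral by summation by
parts, see Phillips \cite{Phi}. Lemma \ref{rules}(a) is a classical weak law,
compare Hall and Heyde \cite[Chapter 2]{HH}. Lindeberg conditions for critical
branching models have been verified under second moments before, for example in
\cite{BIP1}, and K\"ormendi and Pap \cite[Section 3]{KP} expected the eighth
moments in their Galton--Watson theorem to be unnecessary. We use no result
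proved in \cite{BKP}, nor the diffusion approximation of Barczy and Pap
\cite{BP}. Apart from textbook facts and the definition of the process, we quote
only its mean and variance and the criterion from \cite{IP}.

The note is arranged as follows. Section \ref{sec_CBI} describes the process,
and Section \ref{sec_main} the estimators and the main result, Theorem
\ref{main}. In Section \ref{sec_deco} we derive this result from Theorem
\ref{conv} and Proposition \ref{aver}, which are proved in Section
\ref{sec_proof}. Appendices \ref{app_mom} and \ref{app_aver} contain one lemma
each, and Appendix \ref{app_step} states the criterion from \cite{IP}.

\section{Two-type CBI processes}\label{sec_CBI}

We write $\RR_+:=[0,\infty)$, $\cU_2:=\RR_+^2\setminus\{\bzero\}$ and
$x^+:=\max\{x,0\}$, and $\be_1,\be_2$ for the unit vectors of $\RR^2$. Norms are
Euclidean or operator norms, and matrix square roots are positive semidefinite.
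The arrows $\stoch$ and $\distr$ stand for convergence in probability and in
distribution (in the Skorokhod space, for processes) as $n\to\infty$.

Let $\bc,\bbeta\in\RR_+^2$, and let $\bB=(b_{i,j})\in\RR^{2\times2}$ have
non-negative off-diagonal entries. Let $\nu$ and $\bmu=(\mu_1,\mu_2)$ be Borel
measures on $\cU_2$ such that $1\wedge\|\bz\|$ is $\nu$-integrable and
$\|\bz\|\wedge\|\bz\|^2+1\wedge z_{3-i}$ is $\mu_i$-integrable. The CBI process
$(\bX_t)_{t\in\RR_+}$ with these parameters is the Markov process on $\RR_+^2$
with
\begin{equation}\label{Laplace}
 \EE\bigl(\ee^{-\langle\btheta,\bX_t\rangle}\mid\bX_0=\bx\bigr)
 =\exp\Bigl\{-\langle\bx,\bs{f}(t,\btheta)\rangle
   -\int_0^t\psi(\bs{f}(r,\btheta))\,\dd r\Bigr\},\qquad\btheta\in\RR_+^2 ,
\end{equation}
see Duffie et al.\ \cite[Theorem 2.7]{DFS}. Here
$\partial_tf_i=-\varphi_i(\bs{f})$, $\bs{f}(0,\btheta)=\btheta$, and
\begin{align*}
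 \varphi_i(\btheta)&:=c_i\theta_i^2-\langle\bB\be_i,\btheta\rangle
  +\int_{\cU_2}\bigl(\ee^{-\langle\btheta,\bz\rangle}-1
    +\theta_i(1\wedge z_i)\bigr)\,\mu_i(\dd\bz),\\
 \psi(\btheta)&:=\langle\bbeta,\btheta\rangle
  +\int_{\cU_2}\bigl(1-\ee^{-\langle\btheta,\bz\rangle}\bigr)\,\nu(\dd\bz).
\end{align*}
Our only moment assumption is
\begin{equation}\label{mom}
 \int_{\cU_2}\|\bz\|^2\one_{\{\|\bz\|\geq1\}}\,(\nu+\mu_1+\mu_2)(\dd\bz)<\infty .
\end{equation}
Let $\tbB$ be the matrix with entries
$b_{i,j}+\int_{\cU_2}(z_i-\one_{\{i=j\}})^+\mu_j(\dd\bz)$, and put
\[
 \tbbeta:=\bbeta+\int_{\cU_2}\bz\,\nu(\dd\bz),\quad
 \bC_0:=\int_{\cU_2}\bz\bz^\top\nu(\dd\bz),\quad
 \bC_i:=2c_i\be_i\be_i^\top+\int_{\cU_2}\bz\bz^\top\mu_i(\dd\bz)
\]
for $i\in\{1,2\}$. The first two moments are given by Barczy, Li and Pap
\cite[Lemma 3.4]{BLP1}, \cite[Proposition 4.8]{BLP2}.

\begin{Pro}\label{moments}
Under \eqref{mom}, for all $\bx\in\RR_+^2$,
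\begin{gather*}
 \EE(\bX_1\mid\bX_0=\bx)=\ee^{\tbB}\bx+\int_0^1\ee^{r\tbB}\tbbeta\,\dd r,\\
 \var(\bX_1\mid\bX_0=\bx)=x_1\bSigma_1+x_2\bSigma_2+\bSigma_0,
\end{gather*}
where
\begin{align*}
 \bSigma_i&:=\sum_{\ell=1}^2\int_0^1\langle\ee^{(1-r)\tbB}\be_i,\be_\ell\rangle\,
   \ee^{r\tbB}\bC_\ell\,\ee^{r\tbB^\top}\dd r,\qquad i\in\{1,2\},\\
 \bSigma_0&:=\int_0^1\ee^{r\tbB}\Bigl(\bC_0+\sum_{\ell=1}^2\bC_\ell
   \int_0^{1-r}\langle\ee^{t\tbB}\tbbeta,\be_\ell\rangle\,\dd t\Bigr)
   \ee^{r\tbB^\top}\dd r .
\end{align*}
\end{Pro}

\section{Main results}\label{sec_main}

From now on we assume \eqref{mom} and
\begin{equation}\label{assume}
 \bX_0=\bzero,\qquad\tbbeta\ne\bzero,\qquad
 \tbB=\begin{bmatrix}\gamma&\kappa\\\kappa&\gamma\end{bmatrix},\qquad
 \kappa>0,\qquad s:=\gamma+\kappa=0 .
\end{equation}
So the process is doubly symmetric, irreducible and critical, and $\bbeta\ne\bzero$
or $\nu\ne0$. Put
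\begin{gather*}
 \bu:=(1,1)^\top,\qquad\bv:=(1,-1)^\top,\qquad
 \lambda:=\kappa-\gamma>0,\qquad\delta:=\ee^{-\lambda},\\
 a:=\langle\bu,\tbbeta\rangle>0,\qquad b:=\langle\bv,\tbbeta\rangle,\qquad
 U_k:=\langle\bu,\bX_k\rangle,\qquad V_k:=\langle\bv,\bX_k\rangle .
\end{gather*}
Then $\ee^{r\tbB}\bu=\bu$, $\ee^{r\tbB}\bv=\delta^r\bv$ and $|V_k|\leq U_k$.

The CLS method minimizes
$\sum_{k=1}^n\|\bX_k-\ee^{\tbB}\bX_{k-1}-\int_0^1\ee^{r\tbB}\tbbeta\,\dd r\|^2$
with $(\gamma,\kappa,\tbbeta)$ regarded as a free variable in $\RR^4$. Let
$g(x):=(\int_0^1x^r\,\dd r)^{-1}$ for $x>0$. This function is smooth,
$g(1)=1$, and $(1-x)g(x)=-\log x$. Twice the sum of squares equals
\[
 \sum_{k=1}^n\Bigl(U_k-\ee^{\gamma+\kappa}U_{k-1}
   -\frac{\langle\bu,\tbbeta\rangle}{g(\ee^{\gamma+\kappa})}\Bigr)^2
 +\sum_{k=1}^n\Bigl(V_k-\ee^{\gamma-\kappa}V_{k-1}
   -\frac{\langle\bv,\tbbeta\rangle}{g(\ee^{\gamma-\kappa})}\Bigr)^2 ,
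\]
so the problem splits into two simple linear regressions. Let
$(\hvarrho_n,\hp_n)$ be the least squares slope and intercept of $U_k$ on
$U_{k-1}$, $1\leq k\leq n$, and let $(\hdelta_n,\hq_n)$ be those of $V_k$ on
$V_{k-1}$. The estimator $\hs_n:=\log\hvarrho_n$ \emph{exists} if the first
regression has a unique solution and its slope is positive. If the same is true
of the second one as well, then the CLS estimator of $(\gamma,\kappa,\tbbeta)$
exists and is given by
\begin{equation}\label{est}
 \begin{bmatrix}\hgamma_n\\\hkappa_n\end{bmatrix}
  =\frac{\hs_n\bu-\hlambda_n\bv}{2},\qquad
 \htbbeta_n=\frac{\ha_n\bu+\hb_n\bv}{2},
\end{equation}
where $\hlambda_n:=-\log\hdelta_n$, $\ha_n:=g(\hvarrho_n)\hp_n$ and
$\hb_n:=g(\hdelta_n)\hq_n$. These are the estimators of \cite{BKP}.

To describe the limits, put $\tbC:=(\bSigma_1+\bSigma_2)/2$. Let $\bcW$ and
$\tcW$ be independent standard Wiener processes of dimensions 2 and 1, and let
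\begin{equation}\label{SDE_M}
 \dd\bcM_t=(\cY_t^+)^{1/2}\,\tbC^{1/2}\,\dd\bcW_t,\qquad\bcM_0=\bzero,\qquad
 \cY_t:=at+\langle\bu,\bcM_t\rangle .
\end{equation}
Then $\cY$ solves the square root equation
\begin{equation}\label{SDE_Y}
 \dd\cY_t=a\,\dd t+(\cY_t^+)^{1/2}\,\bu^\top\tbC^{1/2}\,\dd\bcW_t ,
\end{equation}
which has a pathwise unique strong solution for each real initial value,
non-negative if the initial value is; see Ikeda and Watanabe
\cite[Chapter IV, Theorem 3.2 and Example 8.2]{IW}. Hence \eqref{SDE_M} has a
pathwise unique strong solution too. Almost surely $\cY$ is not constant on
$[0,1]$. Otherwise it would vanish there, so would the quadratic variation of
$\langle\bu,\bcM\rangle$, and we would get $\cY_1=a>0$. Therefore
\begin{equation}\label{pos}
 \ocY:=\int_0^1\cY_t\,\dd t>0,\qquad\int_0^1(\cY_t-\ocY)^2\,\dd t>0
 \qquad\text{almost surely.}
\end{equation}
Finally, put $\vartheta:=(\ee^{2\lambda}-1)^{1/2}$ and
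\begin{gather*}
 \cI:=\frac{\int_0^1(\cY_t-\ocY)\,\dd\langle\bu,\bcM_t\rangle}
           {\int_0^1(\cY_t-\ocY)^2\,\dd t},\qquad
 \chi:=\|\bc\|^2+\sum_{i=1}^2\int_{\cU_2}(z_1-z_2)^2\,\mu_i(\dd\bz),\\
 (\nu_{uu},\nu_{uv},\nu_{vv})
  :=\int_{\cU_2}\bigl((z_1+z_2)^2,\ z_1^2-z_2^2,\ (z_1-z_2)^2\bigr)\,\nu(\dd\bz).
\end{gather*}

\begin{Thm}\label{main}
Assume \eqref{mom} and \eqref{assume}. With probability tending to $1$, the
estimator $\hs_n$ exists, and so does $(\hgamma_n,\hkappa_n,\htbbeta_n)$ provided
that $\chi+\nu_{vv}>0$. Moreover, the following hold.
\begin{enumerate}
 \item[\textup{(i)}] $n(\hs_n-s)\distr\cI$.
 \item[\textup{(ii)}] If $\bc=\bzero$ and $\bmu=\bzero$, then
  $n^{3/2}(\hs_n-s)\distr\cN(0,12\nu_{uu}/a^2)$.
 \item[\textup{(iii)}] If $\chi>0$, then
  \[
   \begin{bmatrix}n^{1/2}(\hgamma_n-\gamma)\\n^{1/2}(\hkappa_n-\kappa)\\
    \htbbeta_n-\tbbeta\end{bmatrix}
   \distr\frac12
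   \begin{bmatrix}\vartheta\,\ocY^{\,-1}\int_0^1\cY_t\,\dd\tcW_t\;\bv\\[2mm]
    \bigl(\bu\bu^\top+\frac{\lambda}{1-\delta}\bv\bv^\top\bigr)\bcM_1
    -\cI\,\ocY\,\bu\end{bmatrix}.
  \]
 \item[\textup{(iv)}] If $\chi=0$ and $\nu_{vv}>0$, then
  \[
   \begin{bmatrix}n^{1/2}(\hgamma_n-\gamma)\\n^{1/2}(\hkappa_n-\kappa)\\
    \htbbeta_n-\tbbeta\end{bmatrix}
   \distr\frac12
   \begin{bmatrix}\vartheta\,\tcW_1\,\bv\\[1mm]
    \bigl(\langle\bu,\bcM_1\rangle-\cI\,\ocY\bigr)\bu\end{bmatrix}.
  \]
 \item[\textup{(v)}] If $\bc=\bzero$, $\bmu=\bzero$ and $\nu_{vv}>0$, then
  \[
   n^{1/2}\begin{bmatrix}\hgamma_n-\gamma\\\hkappa_n-\kappa\\
    \htbbeta_n-\tbbeta\end{bmatrix}
   \distr\cN_4\left(\bzero,\begin{bmatrix}\bR_{1,1}&\bR_{1,2}\\
    \bR_{2,1}&\bR_{2,2}\end{bmatrix}\right),
  \]
  where $\bR_{1,1}:=\frac{\vartheta^2}{4}\bv\bv^\top$,
  $\bR_{1,2}:=\bR_{2,1}:=-\frac{b\vartheta^2}{4\lambda}\bv\bv^\top$ and
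  \[
   \bR_{2,2}:=\nu_{uu}\bu\bu^\top+\frac{\nu_{uv}}{2}\diag(1,-1)
    +\frac{1-\delta^2}{4}\left\{\frac{\lambda\nu_{vv}}{2(1-\delta)^2}
    +\frac{b^2}{\lambda^2\delta^2}\right\}\bv\bv^\top .
  \]
\end{enumerate}
\end{Thm}

\begin{Rem}
With the exponent $2$ in \eqref{mom} raised to $8$, this is Theorem 3.1 of
\cite{BKP}, where our $\bSigma_i$ is denoted by $\bs{V}_i$.
\proofend
\end{Rem}

\section{Decomposition of the process}\label{sec_deco}

Let $\cF_k:=\sigma(\bX_0,\dots,\bX_k)$,
$\bM_k:=\bX_k-\EE(\bX_k\mid\cF_{k-1})$ and $m:=b/\lambda$. By Proposition
\ref{moments},
\begin{equation}\label{recUV}
 U_k=U_{k-1}+a+\langle\bu,\bM_k\rangle,\qquad
 V_k-m=\delta(V_{k-1}-m)+\langle\bv,\bM_k\rangle ,
\end{equation}
and $2\tbC=\int_0^1\ee^{r\tbB}(\bC_1+\bC_2)\ee^{r\tbB}\dd r$. Thus
$\langle\tbC\bu,\bu\rangle$ and $\langle\tbC\bv,\bv\rangle$ are positive
multiples of
\[
 \sum_{i=1}^2\Bigl(2c_i+\int_{\cU_2}(z_1+z_2)^2\mu_i(\dd\bz)\Bigr)
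 \qquad\text{and}\qquad
 \sum_{i=1}^2\Bigl(2c_i+\int_{\cU_2}(z_1-z_2)^2\mu_i(\dd\bz)\Bigr),
\]
respectively. The first vanishes exactly when $\bc=\bzero$ and $\bmu=\bzero$,
the second exactly when $\chi=0$. We choose scaling factors accordingly:
\[
 \begin{array}{clcc}
  \text{case}&\text{condition}&\sigma_n&\tau_n\\\hline
  \text{A}&\chi>0&n^{1/2}&n^{1/2}\\
  \text{B}&\chi=0,\ \bmu\ne\bzero&n^{1/2}&1\\
  \text{C}&\bc=\bzero,\ \bmu=\bzero&1&1
 \end{array}
\]
Let $\bP:=\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$ and
$\bD_n:=\diag(\sigma_n,\tau_n)$. Suppressing the index $n$, put
\[
 y_k:=\frac{U_k}{n},\qquad w_k:=\frac{V_k-m}{\tau_n},\qquad
 \bN_k:=\begin{bmatrix}\xi_k\\\eta_k\end{bmatrix}:=\bD_n^{-1}\bP\bM_k ,
\]
so that \eqref{recUV} becomes
\begin{equation}\label{rec}
 y_k=y_{k-1}+n^{-1}(a+\sigma_n\xi_k),\qquad w_k=\delta w_{k-1}+\eta_k .
\end{equation}
The matrices $\bSigma_1,\bSigma_2$ are positive semidefinite with sum $2\tbC$.
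Hence they annihilate $\bu$ in case C and $\bv$ in cases B and C, which gives
\begin{equation}\label{scale}
 \bD_n^{-1}\bP\bSigma_i=n^{-1/2}\bP\bSigma_i,\qquad i\in\{1,2\},
\end{equation}
in every case. By Proposition \ref{moments}, therefore,
\begin{equation}\label{H}
 \bH_k:=\var(\bN_k\mid\cF_{k-1})
 =y_{k-1}\bP\tbC\bP+\frac{V_{k-1}}{2n}\bP(\bSigma_1-\bSigma_2)\bP
  +\bD_n^{-1}\bP\bSigma_0\bP\bD_n^{-1}.
\end{equation}
The last term equals $\bGamma_0+\OO(n^{-1/2})$, where $\bGamma_0$ is
\[
 \bzero,\qquad
 \begin{bmatrix}0&0\\0&\frac{1-\delta^2}{2\lambda}\nu_{vv}\end{bmatrix},\qquad
 \begin{bmatrix}\nu_{uu}&\frac{1-\delta}{\lambda}\nu_{uv}\\[1mm]
  \frac{1-\delta}{\lambda}\nu_{uv}&\frac{1-\delta^2}{2\lambda}\nu_{vv}\end{bmatrix}
\]
in cases A, B, C, respectively. (Use the formula for $\bSigma_0$, with
$\bC_1\bv=\bC_2\bv=\bzero$ in case B and $\bC_1=\bC_2=\bzero$ in case C.) Writing
$\bGamma(y)=(\Gamma_{i,j}(y)):=y\bP\tbC\bP+\bGamma_0$, we obtain
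\begin{equation}\label{E}
 \bH_k=\bGamma(y_{k-1})+\bE_k,\qquad\|\bE_k\|\leq Kn^{-1/2}(1+|w_{k-1}|).
\end{equation}
Here and below, $K$ stands for constants independent of $n$ and $k$.

We need just one sequence of martingales,
\[
 \bcZ^{(n)}_t=(\cS^{(n)}_t,\cT^{(n)}_t,\cP^{(n)}_t)^\top:=\sum_{k=1}^\nt\bZ_k,
 \qquad\bZ_k:=n^{-1/2}(\xi_k,\eta_k,w_{k-1}\eta_k)^\top .
\]
Take a further 2-dimensional standard Wiener process $\bcW'$, independent of
$(\bcW,\tcW)$, and define $\bcZ=(\cS,\cT,\cP)^\top$ by
\[
 \begin{bmatrix}\cS_t\\\cT_t\end{bmatrix}:=\bP\bcM_t+\bGamma_0^{1/2}\bcW'_t,\qquad
 \cP_t:=(1-\delta^2)^{-1/2}\int_0^t\Gamma_{2,2}(\cY_r)\,\dd\tcW_r .
\]
In cases A and B we have $\cS=\langle\bu,\bcM\rangle$, and in case C we have
$\bcM=\bzero$. So, with $\iota:=\lim_n\sigma_nn^{-1/2}\in\{0,1\}$,
\begin{equation}\label{yS}
 y_\nt=a\nt/n+\sigma_nn^{-1/2}\cS^{(n)}_t,\qquad\cY_t=at+\iota\cS_t .
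\end{equation}

\begin{Thm}\label{conv}
Under the assumptions of Theorem \ref{main}, $\bcZ^{(n)}\distr\bcZ$.
\end{Thm}

For arrays $\zeta_k$, $\zeta'_k$ of random variables or matrices, which may depend
on $n$, we write
\[
 \zeta_k\approx\zeta'_k\qquad\text{if}\qquad
 \frac1n\max_{\ell\leq nT}\Bigl\|\sum_{k=1}^\ell(\zeta_k-\zeta'_k)\Bigr\|\stoch0
 \quad\text{for all }T>0 .
\]
This is an equivalence relation which respects linear combinations.

\begin{Pro}\label{aver}
Under the assumptions of Theorem \ref{main},
\[
 w_{k-1}\approx0,\qquad(1-\delta^2)w_{k-1}^2\approx\Gamma_{2,2}(y_{k-1}),\qquad
 \xi_k^2\approx\Gamma_{1,1}(y_{k-1}).
\]
\end{Pro}

\noindent\textbf{Proof of Theorem \ref{main}.}
Sums run over $1\leq k\leq n$, and we put $\oy:=n^{-1}\sum y_{k-1}$ and
$\ow:=n^{-1}\sum w_{k-1}$. As $\bcZ$ is continuous, Theorem \ref{conv} and
\eqref{yS} show that $\bcZ^{(n)}_1$, $n^{-1}\sum\cS^{(n)}_{k/n}$, $\oy$ and
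$n^{-1}\sum y_{k-1}^2$ converge jointly in distribution to $\bcZ_1$,
$\int_0^1\cS_t\,\dd t$, $\ocY$ and $\int_0^1\cY_t^2\,\dd t$. Every limit below
comes from this one by Proposition \ref{aver}, Slutsky's lemma and the continuous
mapping theorem, so all of them hold jointly.

\emph{The first regression.} By \eqref{yS} and summation by parts,
\begin{align*}
 n^{-1/2}\sum y_{k-1}\xi_k
 &=a\Bigl(\cS^{(n)}_1-\frac1n\sum\cS^{(n)}_{k/n}\Bigr)
  +\frac{\sigma_n}{2n^{1/2}}\Bigl((\cS^{(n)}_1)^2-\frac1n\sum\xi_k^2\Bigr)\\
 &\distr a\Bigl(\cS_1-\int_0^1\cS_t\,\dd t\Bigr)
  +\frac\iota2\Bigl(\cS_1^2-\int_0^1\Gamma_{1,1}(\cY_t)\,\dd t\Bigr)
  =\int_0^1\cY_t\,\dd\cS_t ,
\end{align*}
the last step being It\^o's formula. Hence
\[
 \frac{n^{3/2}}{\sigma_n}(\hvarrho_n-1)
 =\frac{n^{-1/2}\sum(y_{k-1}-\oy)\xi_k}{n^{-1}\sum(y_{k-1}-\oy)^2}
 \distr\frac{\int_0^1(\cY_t-\ocY)\,\dd\cS_t}{\int_0^1(\cY_t-\ocY)^2\,\dd t}=:\cJ .
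\]
The limit of the denominator is positive by \eqref{pos}, and $\hvarrho_n\stoch1$.
So $\hs_n$ exists with probability tending to $1$. The intercept satisfies
$\hp_n-a=\sigma_nn^{-1/2}\cS^{(n)}_1-n(\hvarrho_n-1)\oy$, while
$g(\hvarrho_n)=1+\OO_\PP(\sigma_nn^{-3/2})$. Consequently,
\begin{equation}\label{first}
 \frac{n^{3/2}}{\sigma_n}\hs_n\distr\cJ,\qquad
 \frac{n^{1/2}}{\sigma_n}(\ha_n-a)\distr\cS_1-\cJ\,\ocY .
\end{equation}

\emph{The second regression.} Suppose that $\chi+\nu_{vv}>0$. Then
$\Gamma_{2,2}(y)$ is a positive multiple of $y$ in case A, and a positive constant
otherwise. Since $\hdelta_n$ is also the slope of $w_k$ on $w_{k-1}$, and
$\ow\stoch0$,
\[
 n^{1/2}(\hdelta_n-\delta)
 =\frac{\cP^{(n)}_1-\ow\,\cT^{(n)}_1}{n^{-1}\sum w_{k-1}^2-\ow^2}
 \distr(1-\delta^2)^{1/2}\cK,\qquad
 \cK:=\frac{\int_0^1\Gamma_{2,2}(\cY_t)\,\dd\tcW_t}
           {\int_0^1\Gamma_{2,2}(\cY_t)\,\dd t}.
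\]
Here $\cK=\ocY^{\,-1}\int_0^1\cY_t\,\dd\tcW_t$ in case A and $\cK=\tcW_1$
otherwise. Again the denominator has a positive limit, and
$\hdelta_n\stoch\delta>0$, which proves the remaining claim about existence. The
delta method gives $n^{1/2}(\hlambda_n-\lambda)\distr-\vartheta\cK$, and
$n^{1/2}\hs_n\stoch0$ by \eqref{first}. So, by \eqref{est},
\begin{equation}\label{gk}
 n^{1/2}(\hgamma_n-\gamma,\ \hkappa_n-\kappa)^\top\distr\tfrac12\vartheta\cK\,\bv .
\end{equation}
The intercept is
\[
 \hq_n=\frac1n\sum(V_k-\hdelta_nV_{k-1})
 =(1-\hdelta_n)m+\frac{\tau_n}{n^{1/2}}
  \bigl(\cT^{(n)}_1-n^{1/2}(\hdelta_n-\delta)\ow\bigr).
\]
Multiplying by $g(\hdelta_n)$ and subtracting $b=\lambda m$, we get
\begin{equation}\label{second}
 \hb_n-b=m(\hlambda_n-\lambda)
  +\frac{\tau_n}{n^{1/2}}\Bigl(\frac{\lambda}{1-\delta}\cT^{(n)}_1+\oo_\PP(1)\Bigr).
\end{equation}

\emph{Reading off the limits.} In cases A and B we have $\cJ=\cI$, so
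\eqref{first} gives (i) and
$\ha_n-a\distr\langle\bu,\bcM_1\rangle-\cI\,\ocY$. By \eqref{second},
$\hb_n-b$ converges to $\frac{\lambda}{1-\delta}\langle\bv,\bcM_1\rangle$ in case
A and to $0$ in case B. With \eqref{est} and \eqref{gk}, this proves (iii), and
(iv) in case B.

In case C we have $\bcM=\bzero$ and $\cI=0$, so (i) and (iv) follow at once from
\eqref{first}--\eqref{second}. Further, $\cY_t=at$ and $(\cS,\cT)$ is a Wiener
process with variance matrix $\bGamma_0$, independent of $\tcW$. Thus
$\cJ=\frac{12}{a}\int_0^1(t-\frac12)\,\dd\cS_t$, which gives (ii). By
\eqref{first}--\eqref{second}, the limit in (v) is the centred normal vector
\[
 \frac12\begin{bmatrix}\vartheta\tcW_1\bv\\
  \alpha_1\bu+(\alpha_2-m\vartheta\tcW_1)\bv\end{bmatrix},\qquad
 \alpha_1:=\int_0^1(4-6t)\,\dd\cS_t,\quad\alpha_2:=\frac{\lambda\cT_1}{1-\delta}.
\]
The pair $(\alpha_1,\alpha_2)$ is independent of $\tcW_1$, and
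\[
 \var(\alpha_1)=4\nu_{uu},\qquad\cov(\alpha_1,\alpha_2)=\nu_{uv},\qquad
 \var(\alpha_2)=\frac{\lambda(1-\delta^2)}{2(1-\delta)^2}\nu_{vv}.
\]
Since $\bu\bv^\top+\bv\bu^\top=2\diag(1,-1)$ and
$\vartheta^2=(1-\delta^2)/\delta^2$, its variance matrix is the stated one.
\proofend

\section{Proofs of Proposition \ref{aver} and Theorem \ref{conv}}\label{sec_proof}

Fix $T>0$. In this section, maxima and sums without limits run over
$1\leq k\leq nT$.

\medskip
\noindent\textbf{Proof of Proposition \ref{aver}.}
By Lemma \ref{ui}, the arrays $w_k$, $w_k^2$ and $\xi_k^2$ are uniformly
integrable, so Lemma \ref{rules}(a) applies to them. In particular,
$n^{-1}\max w_{k-1}^2\stoch0$, and thus $\max\|\bE_k\|\stoch0$ by \eqref{E}. As
$n^{-1}\sum(1+w_{k-1}^2)$ has bounded expectation, it follows that
\begin{equation}\label{Eneg}
 w_{k-1}^j\bE_k\approx\bzero,\qquad j\in\{0,1,2\}.
\end{equation}
Now Lemma \ref{rules}(a), \eqref{rec}, \eqref{E} and \eqref{Eneg} give
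\begin{align*}
 w_{k-1}&\approx\EE(w_k\mid\cF_{k-1})=\delta w_{k-1},\\
 w_{k-1}^2&\approx\EE(w_k^2\mid\cF_{k-1})
   \approx\delta^2w_{k-1}^2+\Gamma_{2,2}(y_{k-1}),\\
 \xi_k^2&\approx\EE(\xi_k^2\mid\cF_{k-1})\approx\Gamma_{1,1}(y_{k-1}).
\end{align*}
Since $\delta<1$, these are the three assertions.
\proofend

\medskip
\noindent\textbf{Proof of Theorem \ref{conv}.}
We apply Theorem \ref{step}. For $t\in\RR_+$, $\bx\in\RR^3$ and
$y=(at+\iota x_1)^+$, define the $3\times5$ matrix
\[
 \bF(t,\bx):=\begin{bmatrix}y^{1/2}\bP\tbC^{1/2}&\bGamma_0^{1/2}&\bzero\\
  \bzero&\bzero&(1-\delta^2)^{-1/2}\Gamma_{2,2}(y)\end{bmatrix}.
\]
Then
\[
 \bF(t,\bx)\bF(t,\bx)^\top=\bLambda(y):=\begin{bmatrix}\bGamma(y)&\bzero\\
  \bzero&(1-\delta^2)^{-1}\Gamma_{2,2}(y)^2\end{bmatrix}.
\]
Consider the SDE with coefficient $\bF$, driven by $(\bcW,\bcW',\tcW)$. Along any
solution, $at+\iota x_1$ satisfies \eqref{SDE_Y}, and all three coordinates are
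It\^o integrals of functions of this process. So there is a pathwise unique strong
solution for every initial value, and the one starting from $\bzero$ is $\bcZ$.
The $\bZ_k$ are martingale differences, integrable by the Cauchy--Schwarz
inequality, and they have finite conditional variances by \eqref{H}.

\emph{Condition (i).} As $\bGamma$ is affine, Lemma \ref{rules}(b) allows us to
multiply the first two relations of Proposition \ref{aver} by any entry of
$\bGamma(y_{k-1})$. Together with \eqref{E} and \eqref{Eneg}, this yields
\[
 n\var(\bZ_k\mid\cF_{k-1})
 =\begin{bmatrix}\bH_k&w_{k-1}\bH_k\be_2\\
   w_{k-1}\be_2^\top\bH_k&w_{k-1}^2\be_2^\top\bH_k\be_2\end{bmatrix}
 \approx\bLambda(y_{k-1}).
\]
It remains to see that, uniformly in $t\in[0,T]$,
\[
 \frac1n\sum_{k=1}^\nt\bLambda(y_{k-1})
 -\int_0^t\bLambda\bigl((ar+\iota\cS^{(n)}_r)^+\bigr)\,\dd r\stoch\bzero .
\]
In case C this is clear, because $\bLambda$ is constant. In cases A and B, the
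argument of $\bLambda$ in the integral differs from $y_{\lfloor nr\rfloor}$ by at
most $a/n$, by \eqref{yS}. Since $\bLambda$ is a polynomial and
$\max y_k=\OO_\PP(1)$ by Lemma \ref{ui}, the difference is $\OO_\PP(1/n)$.

\emph{Condition (ii).} Put $h_k:=1+w_{k-1}^2$, so that
$n\|\bZ_k\|^2\leq h_k\|\bN_k\|^2$. For $\vare,L>0$, separating the events
$h_k\leq L$ and $h_k>L$, we get
\begin{align*}
 \sum\EE\bigl(\|\bZ_k\|^2\one_{\{\|\bZ_k\|>\vare\}}\mid\cF_{k-1}\bigr)
 &\leq\frac Ln\sum\EE\bigl(\|\bN_k\|^2\one_{\{\|\bN_k\|^2>n\vare^2/L\}}
   \mid\cF_{k-1}\bigr)\\
 &\quad+(\max\tr\bH_k)\cdot\frac1n\sum h_k\one_{\{h_k>L\}} .
\end{align*}
We use Lemma \ref{ui} on both terms. For fixed $L$, the expectation of the first
one tends to $0$. In the second one, $\max\tr\bH_k=\OO_\PP(1)$, and the
expectation of the other factor tends to $0$ as $L\to\infty$, uniformly in $n$.
Hence the left-hand side tends to $0$ in probability.
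\proofend

\appendix
\vspace*{5mm}
\noindent{\bf\Large Appendices}

\section{On second moments}\label{app_mom}

We call an array \emph{uniformly integrable} if, for each $T>0$, its entries with
$n\in\NN$ and $k\leq nT$ form a uniformly integrable family.

\begin{Lem}\label{ui}
Under the assumptions of Theorem \ref{main}, we have $\tr\bH_k\leq K(1+y_{k-1})$
and $\sup_n\EE(\max_{k\leq nT}y_k^2)<\infty$ for each $T>0$. The arrays
$\|\bN_k\|^2$ and $w_k^2$ are uniformly integrable.
\end{Lem}

\noindent\textbf{Proof.}
The first bound follows from \eqref{H} and $|V_{k-1}|\leq U_{k-1}$. Since
$\EE(y_k)=ak/n$, it shows that $\EE(\|\bN_k\|^2)$ is bounded for $k\leq nT$. The
second bound then follows from \eqref{yS} and Doob's inequality.

Formula \eqref{Laplace} with $\psi=0$ and $\bx=t\be_i$ shows that
$\ee^{-tf_i(1,\cdot)}$ is the Laplace transform of a probability measure for every
$t\geq0$. These measures are the marginals of a L\'evy process in $\RR^2$. Let
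$\bL_i$ be this process, centred. Proposition \ref{moments} without immigration
gives $\var(\bL_i(t))=t\bSigma_i$. By \eqref{Laplace} again, $\bM_k$ has the same
law as
\[
 \bL_1(X_{k-1,1})+\bL_2(X_{k-1,2})+\bM',
\]
where $\bM'$ is a copy of $\bM_1$ and $\bL_1,\bL_2,\bM',\bX_{k-1}$ are
independent. As $\bL_i$ takes values in the range of $\bSigma_i$, \eqref{scale}
gives $\bD_n^{-1}\bP\bL_i=n^{-1/2}\bP\bL_i$. Also
$\|\bD_n^{-1}\bP\bM'\|^2\leq2\|\bM'\|^2$. So $\|\bN_k\|^2$ is uniformly integrable
once we know that $n^{-1}\|\bL_i(X_{k-1,i})\|^2$ is, for $i\in\{1,2\}$.

Suppose that this fails for some $i$ and $T$. Then some sequence of entries has no
uniformly integrable subsequence. We may assume that $n$ is strictly increasing
along it, since each $n$ contributes finitely many integrable entries. Write
$X_{k-1,i}=nR_n$ along the sequence. The variables $R_n\leq y_{k-1}$ are bounded
in $L^2$, so along a subsequence $R_n\distr R$ and $\EE(R_n)\to\EE(R)<\infty$. Let
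$\ee^{t\Psi}$ be the characteristic function of $\bL_i(t)$. Then
$\operatorname{Re}\Psi\leq0$ and
$n\Psi(n^{-1/2}\btheta)\to-\frac12\btheta^\top\bSigma_i\btheta$, whence
\[
 \EE\exp\{R_n\,n\Psi(n^{-1/2}\btheta)\}
 \to\EE\exp\{-\tfrac12R\,\btheta^\top\bSigma_i\btheta\},\qquad\btheta\in\RR^2 .
\]
That is, $n^{-1/2}\bL_i(nR_n)\distr R^{1/2}\bs{G}$, where $\bs{G}$ has law
$\cN_2(\bzero,\bSigma_i)$ and is independent of $R$. Moreover,
\[
 \EE\bigl(n^{-1}\|\bL_i(nR_n)\|^2\bigr)=\EE(R_n)\tr\bSigma_i
 \to\EE\bigl(\|R^{1/2}\bs{G}\|^2\bigr).
\]
Non-negative variables which converge in distribution, with means converging to the
finite mean of the limit, are uniformly integrable \cite[Theorem 3.6]{Bil}. This is
a contradiction.

Finally, \eqref{rec}, $|w_0|\leq|m|$ and the Cauchy--Schwarz inequality give
\[
 w_k^2\leq2m^2+\frac{2}{1-\delta}\sum_{j=1}^k\delta^{k-j}\eta_j^2 .
\]
Linear combinations with bounded total weight preserve uniform integrability, so
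$w_k^2$ is uniformly integrable as well.
\proofend

\section{Two rules for averaging}\label{app_aver}

\begin{Lem}\label{rules}
Under the assumptions of Theorem \ref{main}, let $\zeta_k$ be a real array.
\begin{enumerate}
 \item[\textup{(a)}] If $(\zeta_k)_{k\geq0}$ is adapted to $(\cF_k)$ and uniformly
  integrable, then $n^{-1}\max_{k\leq nT}|\zeta_k|\stoch0$ for each $T>0$, and
  $\zeta_{k-1}\approx\zeta_k\approx\EE(\zeta_k\mid\cF_{k-1})$.
 \item[\textup{(b)}] If each $\zeta_k$ is $\cF_{k-1}$-measurable and
  $\zeta_k\approx0$, then $y_{k-1}\zeta_k\approx0$.
\end{enumerate}
\end{Lem}

\noindent\textbf{Proof.}
(a) Let $\omega(L):=\sup_n\max_{k\leq nT}\EE(|\zeta_k|\one_{\{|\zeta_k|>L\}})$. Split
$\zeta_k$ according to whether $|\zeta_k|\leq L$, and use Doob's inequality for the
bounded part in the second estimate below. This gives
\begin{gather*}
 \frac1n\EE\Bigl(\max_{k\leq nT}|\zeta_k|\Bigr)\leq\frac Ln+(T+1)\omega(L),\\
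 \frac1n\EE\Bigl(\max_{\ell\leq nT}\Bigl|\sum_{k=1}^\ell
  \bigl(\zeta_k-\EE(\zeta_k\mid\cF_{k-1})\bigr)\Bigr|\Bigr)
 \leq2L(T/n)^{1/2}+2T\omega(L).
\end{gather*}
Let $n\to\infty$ and then $L\to\infty$. The relation $\zeta_{k-1}\approx\zeta_k$
follows from the first estimate by telescoping.

(b) Put $A_\ell:=n^{-1}\sum_{k=1}^\ell\zeta_k$, so that
$A^*:=\max_{\ell\leq nT}|A_\ell|\stoch0$. Summation by parts and \eqref{rec} give
\[
 \frac1n\sum_{k=1}^\ell y_{k-1}\zeta_k
 =y_\ell A_\ell-\frac an\sum_{k=1}^\ell A_k
  -\frac{\sigma_n}{n}\sum_{k=1}^\ell A_k\xi_k .
\]
For $\ell\leq nT$, the first two terms together are bounded by
$(\max_{k\leq nT}y_k+aT)A^*$, which tends to $0$ in probability by Lemma \ref{ui}.
Let $\vare>0$. On the event $\{A^*\leq\vare\}$, whose probability tends to $1$, the
last sum is unchanged if $A_k$ is replaced by $A_k\one_{\{|A_k|\leq\vare\}}$. These
coefficients are bounded and $\cF_{k-1}$-measurable, and $\sigma_n^2\leq n$. So, by
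Doob's inequality and Lemma \ref{ui},
\[
 \EE\Bigl(\max_{\ell\leq nT}\Bigl|\frac{\sigma_n}{n}\sum_{k=1}^\ell
  A_k\one_{\{|A_k|\leq\vare\}}\xi_k\Bigr|^2\Bigr)
 \leq\frac{4\vare^2}{n}\sum_{k\leq nT}\EE(\xi_k^2)\leq K\vare^2 ,
\]
with $K$ independent of $\vare$. As $\vare$ is arbitrary, the claim follows.
\proofend

\section{Convergence of random step processes}\label{app_step}

The following is the case of zero drift and zero initial value in Isp\'any and Pap
\cite[Corollary 2.2]{IP}. Note that only conditional second moments have to be
finite.

\begin{Thm}\label{step}
Let $\bF:\RR_+\times\RR^d\to\RR^{d\times r}$ be continuous. Suppose that the SDE
$\dd\bcZ_t=\bF(t,\bcZ_t)\,\dd\bs{W}_t$, with $\bs{W}$ an $r$-dimensional standard
Wiener process, has a unique weak solution from every initial point, and let $\bcZ$
be the solution from $\bzero$. For each $n$, let $(\bZ_k)_{k\geq1}$ be
$\RR^d$-valued martingale differences for a filtration $(\cF_k)$, with
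$\EE(\|\bZ_k\|^2\mid\cF_{k-1})<\infty$ almost surely, and put
$\bcZ^{(n)}_t:=\sum_{k=1}^\nt\bZ_k$. Then $\bcZ^{(n)}\distr\bcZ$, provided that for
all $T,\vare>0$
\begin{enumerate}
 \item[\textup{(i)}] $\displaystyle\sup_{t\leq T}\Bigl\|\sum_{k=1}^\nt
  \var(\bZ_k\mid\cF_{k-1})
  -\int_0^t(\bF\bF^\top)(t',\bcZ^{(n)}_{t'})\,\dd t'\Bigr\|\stoch0$,
 \item[\textup{(ii)}] $\displaystyle\sum_{k\leq nT}
  \EE\bigl(\|\bZ_k\|^2\one_{\{\|\bZ_k\|>\vare\}}\mid\cF_{k-1}\bigr)\stoch0$.
\end{enumerate}
\end{Thm}

\end{document}
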